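\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Res}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf COVER TIMES AND STABLE MULTIPLICATIVE CHAOS FOR AN INFINITE VARIANCE BRANCHING SYSTEM IN THE CRITICAL DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
We determine the spatial structure of the occupation time of the $(d,\alpha,\beta)$-branching particle system, $0<\beta\le1$, in the critical dimension $d=\alpha(1+\beta)/\beta$, where the known fluctuation limit is a random multiple of Lebesgue measure. The normalized negative exponential of the occupation time converges to a multiplicative chaos driven by one-sided $(1+\beta)$-stable noise. This holds in the whole subcritical phase. For sparse systems, the same random measure is the scaling limit of the set of unvisited sites. We deduce the cover time with its exact constant, the leading order of the smallest occupation time, and the spectrum of thin points. These results are the counterparts, for critical branching, of theorems of Dembo, Peres, Rosen and Zeitouni and of Abe and Biskup on planar random walk. For $\beta<1$ the exponents and the limiting field are non-Gaussian.

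\section{Introduction}

In the $(d,\alpha,\beta)$-branching particle system, particles in $\R^d$ move independently as L\'evy processes with generator $\Delta_\alpha=-(-\Delta)^{\alpha/2}$, $0<\alpha\le2$. At rate $V$, each particle is replaced by a random number of offspring with generating function
$$s+\frac{(1-s)^{1+\beta}}{1+\beta},\qquad 0<\beta\le1 .$$
The offspring mean is one, and the variance is infinite unless $\beta=1$. The initial configuration is Poisson with intensity $\rho\lambda$, where $\lambda$ is Lebesgue measure. We allow $\rho$ to depend on the time horizon $T$.

Let $N_s$ be the counting measure of the particles at time $s$. Fix a continuous, compactly supported $\varphi\ge0$ with integral one. The occupation time of a site $x\in\Z^d$ is
\begin{equation}
\ell_T(x)=\int_0^T\langle N_s,\varphi(\cdot-x)\rangle\,ds .
\end{equation}
Its mean is $\rho T$. It vanishes when no particle enters $x+\{\varphi>0\}$ before time $T$, and we then call $x$ {\it unvisited}. The set $\{\varphi>0\}$ may be any nonempty bounded open set, for instance a unit cube.

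For $\rho=1$, the fluctuations of $\ell_T$ were found by Bojdecki, Gorostiza and Talarczyk (2006, 2007a, 2007b), after work of Iscoe (1986) on superprocesses. Mi\l o\'s (2008) treated the equilibrium system, and Birkner and Z\"ahle (2007) treated lattice systems with finite variance. The behavior changes at the {\it critical dimension}
\begin{equation}\label{crit}
d=\frac{\alpha(1+\beta)}{\beta},
\end{equation}
which we assume throughout. Above it, the limit has a nontrivial spatial structure. At it, the norming is $(T\log T)^{1/(1+\beta)}$ and the limit is the same at all sites. Bojdecki et al (2007b, Section 4.1) point out that the change of spatial structure is unexplained.

We show that the flat limit conceals a multifractal field. Put $R=T^{1/\alpha}$, the distance travelled by an ancestral line in time $T$, and consider all the sites of a cube of side $R$ at once. Under a single condition relating $\rho$ and $\theta\in(0,\infty]$, the weights $e^{-\theta\ell_T(x)}$, divided by their mean, converge to a stable multiplicative chaos (Theorem \ref{main}). The choice $\theta=\infty$ describes the unvisited sites and gives the cover time (Theorem \ref{cover}). For every density we obtain
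$$\min_{x\in[0,R)^d}\ell_T(x)^{\beta/(1+\beta)}=\Bigl((\rho T)^{\beta/(1+\beta)}-a_c\log R\Bigr)_++o(\log R)$$
in probability, with an explicit $a_c$ (Theorem \ref{thin}). Thus the power $\beta/(1+\beta)$ of the occupation time plays the role that the square root of the local time plays for planar random walk.

For planar random walk, the cover time and the number of late points were found by Dembo et al (2004, 2006), the minimal local time by Abe (2015), and the convergence of the avoided points to Gaussian multiplicative chaos by Abe and Biskup (2022). For critical branching with finite variance, Zhu (2018) found the cover time of a torus above the critical dimension, and Berestycki et al (2023) studied the {\it thick} points in dimension four. Hitting probabilities in dimension four are given by Dawson et al (1989) and Zhu (2021). For $\alpha=2$, the asymptotics in Lemma \ref{stat} below are of the type found by V\'eron (1981). Recent work on ranges and occupation times includes Aurillard (2026) and Chen and Lin (2025). We know of no earlier determination of the cover time in the critical dimension, even for binary branching Brownian motion.

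Multiplicative chaos goes back to Kahane (1985). Exponentials of one-sided stable fields of the kind that appears here were proposed as models by Schertzer and Lovejoy (1987). Related infinitely divisible chaoses were constructed by Bacry and Muzy (2003) and Rhodes et al (2014). We define the limit by its rooted measure, following Shamov (2016), and we use a truncated second moment in the manner of Berestycki (2017).

The last two of these works rely on a Gaussian field, as do Abe and Biskup through an isomorphism theorem. No such field is available here. Instead, we separate the scales by stopping the log-Laplace equation at an intermediate time. Every estimate then follows from one comparison formula for that equation, uniformly in $\theta$.

The results are stated in Section 2 and proved in Section 3. Section 4 discusses their interpretation and what remains open.

\section{Results}

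We write
$$p=1+\beta,\qquad q=\frac d\alpha=\frac p\beta,\qquad b=\frac Vp,\qquad R=T^{1/\alpha}.$$
Let $\T_t$ be the stable semigroup and let
$$G(y)=C_{\alpha,d}|y|^{\alpha-d},\qquad C_{\alpha,d}=\frac{\Gamma((d-\alpha)/2)}{2^\alpha\pi^{d/2}\Gamma(\alpha/2)},$$
be its Green function. Put $Gf=G*f$ and $G_t=G-\T_tG$. With $\omega_d$ the area of the unit sphere, define
\begin{equation}
\kappa=b\,\omega_d\,C_{\alpha,d}^{\,p},\qquad
\gamma_c=\Bigl(\frac d{\beta\kappa}\Bigr)^{1/p},\qquad
\vartheta_c=d(\beta\kappa)^{1/\beta},\qquad a_c=\vartheta_c^{1/q},
\end{equation}
and
\begin{equation}
g_r=g_r(\theta)=(\theta^{-\beta}+\beta\kappa\log r)^{-1/\beta},\qquad r\ge2,\quad\theta\in(0,\infty].
\end{equation}

Let $\xi$ be the independently scattered $p$-stable random measure on $(0,1)\times\R^d$ with
$$Ee^{-\xi(w)}=\exp\Bigl\{b\int w^p\Bigr\},\qquad 0\le w\in L^p.$$
It has no negative jumps, and it is a Gaussian white noise if $\beta=1$. We regard it as a random distribution.

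For $h\ge0$ with $h^\beta$ locally integrable, let $Q_h$ be the law of the independently scattered measure with
\begin{equation}\label{tilt}
E^{Q_h}e^{-\xi(w)}=\exp\Bigl\{b\int[(w+h)^p-h^p]\Bigr\},\qquad w\ge0 .
\end{equation}
This is an exponential tilt of $\xi$. If $h\in L^p$, its density is
$$\E(h)=\exp\Bigl\{-\xi(h)-b\int h^p\Bigr\}.$$
We need the kernels $k_a(s,y)=G_{1-s}(y-a)$, $a\in\R^d$. By (\ref{crit}), $\int k_a^p$ diverges logarithmically. The next definition gives a meaning to $\E(\gamma k_a)\,da$.

\begin{definition}\label{def}{\rm
A {\it stable chaos} with parameter $\gamma>0$ is a random Radon measure $\M_\gamma$ on $\R^d$ which is a measurable function of $\xi$ and satisfies
\begin{equation}\label{palm}
E\int H(a,\xi)\,\M_\gamma(da)=\int E^{Q_{\gamma k_a}}H(a,\xi)\,da
\end{equation}
for all measurable $H\ge0$. This identity determines $\M_\gamma$ almost surely.}
\end{definition}

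The random measures to be studied are
\begin{equation}
\mu_T=R^{-d}\sum_{x\in\Z^d}W_x\,\delta_{x/R},\qquad
W_x=\frac{e^{-\theta\ell_T(x)}}{Ee^{-\theta\ell_T(x)}} .
\end{equation}
For $\theta=\infty$, the exponential is read as the indicator of $\{\ell_T(x)=0\}$.

Let $\mathcal C$ be the class of continuous functions $\phi$ on $[0,1]\times\R^d$ with $|\phi(s,y)|\le C(1+|y|)^{-d-\alpha}$. For $\phi\in\mathcal C$ put
\begin{align*}
\Xi_T(\phi)&=(\rho T)^{-1/p}R^{-d}\int_0^T\langle N_s-\rho\lambda,\phi(s/T,\cdot/R)\rangle\,ds,\\
\G\phi(s,\cdot)&=\int_s^1\T_{t-s}\phi(t,\cdot)\,dt .
\end{align*}
The symbol $\Rightarrow$ denotes convergence in law as $T\to\infty$. Measures carry the vague topology, and $\Xi_T$ converges in the sense of finite-dimensional distributions.

\begin{theorem}\label{main}
Let $\rho=\rho_T>0$ and $\theta=\theta_T\in(0,\infty]$ satisfy
\begin{equation}\label{regime}
\rho T\,g_R(\theta)^p\longrightarrow\gamma^p\in(0,\infty).
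\end{equation}
(a) If $\gamma<\gamma_c$, then $\M_\gamma$ exists. Almost surely it has no atoms and charges every nonempty open set. Moreover,
$$(\Xi_T,\mu_T)\Rightarrow(\xi\circ\G,\M_\gamma).$$
(b) If $\gamma>\gamma_c$, then $\mu_T\to0$ in probability.
\end{theorem}

\begin{theorem}\label{cover}
(a) Suppose that $\rho T/(\log R)^q\to\vartheta\in(0,\infty)$. Then
$$P(\ell_T(0)=0)=R^{-d\vartheta/\vartheta_c+o(1)}.$$
If $\vartheta<\vartheta_c$, then
$$\frac1{R^dP(\ell_T(0)=0)}\sum_{x:\ \ell_T(x)=0}\delta_{x/R}\Rightarrow\M_\gamma,
\qquad\gamma=\gamma_c(\vartheta/\vartheta_c)^{1/p}.$$
(b) Let
$$T_\rho=\frac{\vartheta_c}{\rho}\Bigl(\frac1\alpha\log\frac1\rho\Bigr)^q,$$
and let $\tau_\rho$ be the first time by which all the sites of $[0,T_\rho^{1/\alpha})^d$ have been visited. Then $\tau_\rho/T_\rho\to1$ in probability as $\rho\to0$.
\end{theorem}

\begin{theorem}\label{thin}
Let $\rho=\rho_T>0$ be arbitrary. For $0<a<\liminf(\rho T)^{1/q}/\log R$, let $n_T(a)$ be the number of sites $x\in[0,R)^d$ with
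$$\ell_T(x)^{1/q}\le(\rho T)^{1/q}-a\log R .$$
If $a>a_c$, then $P(n_T(a)=0)\to1$. If $a<a_c$, then
$$\frac{\log n_T(a)}{\log R}\longrightarrow d\bigl(1-(a/a_c)^q\bigr)$$
in probability. Furthermore, in probability,
\begin{equation}\label{min}
\min_{x\in[0,R)^d}\ell_T(x)^{1/q}=\bigl((\rho T)^{1/q}-a_c\log R\bigr)_++o(\log R).
\end{equation}
\end{theorem}

\begin{remarks}{\rm
(1) In the setting $\rho=1$ of Bojdecki et al (2007b), condition (\ref{regime}) means $\theta\sim\gamma T^{-1/p}$. Formula (\ref{min}) becomes
$$\frac{\min_{x\in[0,R)^d}\ell_T(x)-T}{T^{1/p}\log T}\longrightarrow-\frac{q\,a_c}\alpha .$$
The minimum thus lies further below the mean than a typical value, by a factor of order $(\log T)^{\beta/(1+\beta)}$.

\noindent
(2) The constant $\kappa$ equals $\alpha K_2$, where $K_2$ is the constant in formula (3.33) of that paper. So the scale of the one-site fluctuations also fixes the cover time. None of the limits depends on $\varphi$.

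\noindent
(3) For $d=4$, $\alpha=2$, $\beta=1$, one has $\vartheta_c=V/(4\pi^2)$ and $\M_\gamma$ is a Gaussian multiplicative chaos. With Brownian motion, each $d\ge5$ is critical for the infinite variance law with $\beta=2/(d-2)$.}
\end{remarks}

\section{Proofs}

We write $u=\rho T$ and $L=\log R$. Until the last step of the proof of Theorem \ref{main}, $\theta$ is finite. Constants $C$ and error terms are uniform in $\theta$. We denote the stable process by $Y$, and we write $E_y$ when it starts at $y$. Equations are understood in the mild sense.

Condition (\ref{crit}) gives
$$(d-\alpha)\beta=\alpha,\qquad(d-\alpha)p=d,\qquad d-\alpha\ge\tfrac12 .$$
From the definition of $g_r$,
\begin{equation}\label{g}
r\frac{dg_r}{dr}=-\kappa g_r^p,\qquad g_2\asymp\theta\wedge1,\qquad
g_{r'}^\beta\le Cg_r^\beta\Bigl(1+\log^+\frac r{r'}\Bigr).
\end{equation}
Also $g_r\le C(\log r)^{-1/\beta}$, and $g_{cr}/g_r\to1$ as $r\to\infty$ for each $c>0$. For fixed $\delta>0$ we have $g_r\le C_\delta g_R$ when $r\ge R^\delta$.

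For a function $F$ on $[0,T]\times\R^d$, put
$$[F]=\int_0^T\langle N_s,F(T-s,\cdot)\rangle\,ds .$$
The following comparison formula is our main tool.

\begin{lemma}\label{comp}
Let $F,\sigma\ge0$ be bounded and integrable. Suppose that $\bar z$ takes values in $[0,1]$ and solves
\begin{equation}\label{pde}
\partial_t\bar z=\Delta_\alpha\bar z+F(1-\bar z)-\sigma-b\bar z^p,\qquad\bar z(0)=0 .
\end{equation}
Suppose that a bounded $z\ge0$ solves the same problem with an integrable term $\Res\ge0$ added to the right-hand side. Then
\begin{equation}\label{compare}
\log E\exp\Bigl\{\rho\int z(T)-[F-\sigma]\Bigr\}\le\rho\int_0^T\!\!\int\Res\,\pi ,
\end{equation}
with equality if $\sigma=0$. Here
$$\pi(t,y)=E_y\exp\Bigl\{-\int_0^{T-t}k(t+s,Y_s)\,ds\Bigr\}$$
for a function $k$ with $F+pb\bar z^\beta\le k\le F+pbz^\beta$.
\end{lemma}

\pf Start from one particle and consider the process
$$\exp\Bigl\{-\int_0^s\langle N_r,(F-\sigma)(T-r,\cdot)\rangle\,dr\Bigr\}\prod_{y\in N_s}\bigl(1-\bar z(T-s,y)\bigr).$$
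By (\ref{pde}), the contribution of each particle to its drift is a nonnegative multiple of $-\sigma\bar z$. So it is a nonnegative supermartingale, and a bounded martingale if $\sigma=0$. The Poisson formula gives
$$\log Ee^{-[F-\sigma]}\le-\rho\int\bar z(T),$$
with equality if $\sigma=0$.

The difference $e=z-\bar z$ solves $\partial_te=\Delta_\alpha e-ke+\Res$, with $k=F+b(z^p-\bar z^p)/(z-\bar z)$. Hence $e\ge0$, and convexity gives the bounds on $k$. By the Feynman--Kac formula and symmetry, $\int e(T)=\iint\Res\,\pi$.\qed

From now on $F=\theta\varphi$, and $v$ is the solution of (\ref{pde}) with this $F$ and $\sigma=0$. The translates of $F$ and $v$ by $x$ are denoted $F_x$ and $v_x$. Thus
$$W_x=e^{\Lambda(\theta)-[F_x]},\qquad\Lambda(\theta)=\rho\int v(T).$$
The function $v$ increases in $t$ and $\theta$, and $v\le\theta G\varphi$. Its time derivative $\dot v$ solves
$$\partial_t\dot v=\Delta_\alpha\dot v-(F+pbv^\beta)\dot v,\qquad\dot v(0)=F.$$
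Its limit $v_\infty$ as $t\to\infty$ satisfies
\begin{equation}\label{stateq}
v_\infty=G\bigl(F(1-v_\infty)-bv_\infty^p\bigr).
\end{equation}

Let $\T^F_t$ be the semigroup killed at rate $F$. For $t\ge1$,
\begin{equation}\label{sausage}
\|v(t)\|_1\le\int_0^t\|\T^F_sF\|_1\,ds=\int\Bigl(1-E_ye^{-\int_0^tF(Y_s)ds}\Bigr)dy\le Ct(\theta\wedge1),
\end{equation}
because the expected volume of a stable sausage grows at most linearly.

\begin{lemma}\label{stat}
As $|y|\to\infty$, $v_\infty(y)\sim g_{|y|}G(y)$, uniformly in $\theta$. For all $r\ge2$ and all $y$,
\begin{equation}\label{vbound}
v_\infty(y)\le Cg_r\Bigl(1+\log^+\frac r{|y|}\Bigr)^{1/\beta}G(y).
\end{equation}
Moreover, $\int F(1-v_\infty)=b\int v_\infty^p$.
\end{lemma}

\pf Suppose that $f\ge0$ is locally integrable and that, for a given $y$,
$$f(z)\le M|z|^{-d}\max\{|z|/|y|,|y|/|z|\}^{1/4}\quad\text{for all }z.$$
Then
\begin{equation}\label{newton}
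\Bigl|Gf(y)-G(y)\int_{|z|\le|y|}f\Bigr|\le CM\,G(y).
\end{equation}
For $|z|\le|y|/2$ this follows from $|G(y-z)-G(y)|\le CG(y)|z|/|y|$. The remaining integral is estimated by scaling, and it converges because $d-\alpha>1/4$.

{\it Upper bound.} Fix a small $\eta>0$, and then a large $r_0$. Put
$$m_0=\min\Bigl\{\theta,\ 2\big/\min_{{\rm supp}\,\varphi}G\varphi\Bigr\}.$$
Let $m(r)=m_0$ for $r\le r_0$, and let
$$-rm'(r)=\min\{\eta m,(1-\sqrt\eta)\kappa m^p\}\quad\text{for }r>r_0.$$
Define
$$f(z)=-m'(|z|)|z|^{1-d}/\omega_d,\qquad w=m_0G\varphi-Gf .$$
We have $m(r')\le m(r)\max\{r/r',r'/r\}^\eta$ and $G\varphi(y)=G(y)(1+O(1/|y|))$. Hence (\ref{newton}) gives
$$w(y)=(1+O(\eta))\,m(|y|)G(y),\qquad|y|\ge r_0 .$$
For $|y|\le r_0$ we have $Gf(y)\le C\eta m_0r_0^{\alpha-d}\le m_0G\varphi(y)/2$.

These two estimates imply $f\le bw^p$. They also imply $F(1-w)\le m_0\varphi$, since either $m_0=\theta$ or $w\ge1$ on the support of $\varphi$. So $w$ is a nonnegative stationary supersolution, and $v_\infty\le w$. The second term of the minimum defining $m'$ is the smaller one beyond a radius depending only on $\eta$. Consequently
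$$m(r)^{-\beta}\ge\theta^{-\beta}+(1-\sqrt\eta)\beta\kappa\log r-C_\eta .$$
This proves the asymptotic upper bound. Together with (\ref{g}), it proves (\ref{vbound}).

{\it Lower bound.} Fix $A$ and suppose first that $\theta^\beta\log|y|\le A$. Then $\theta\to0$ as $|y|\to\infty$, and $\theta\le C_Ag_{|y|}$. Apply (\ref{newton}) to $f=bv_\infty^p$ with $M=C\theta^p$. By (\ref{stateq}), the upper bound and (\ref{g}),
$$\frac{v_\infty(y)}{G(y)}\ge\theta-(1+o(1))\kappa\int_2^{|y|}g_r^p\,\frac{dr}r-o(\theta)=g_{|y|}-o(\theta).$$
For larger $\theta$, use monotonicity to replace $\theta^\beta$ by $A/\log|y|$, and then let $A\to\infty$.

For the last assertion, fix $\theta$ and apply (\ref{newton}) to $f=bv_\infty^p$ with $M=Cg_{|y|}^p$. Divide (\ref{stateq}) by $G(y)$ and let $|y|\to\infty$.\qed

Two consequences of (\ref{vbound}) will be used often:
\begin{equation}\label{two}
\int_{|y|\le r}v_\infty^\beta\le Cg_r^\beta r^{d-\alpha},\qquad
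\sup_{|y|\ge r/2}v_\infty(y)\le Cg_rr^{\alpha-d}.
\end{equation}

\begin{lemma}\label{time}
Let $r=t^{1/\alpha}\to\infty$. Then
\begin{gather}
0\le v_\infty-v(t)\le\T_tv_\infty\le Cg_rr^{\alpha-d},\label{t1}\\
\|\dot v(t)\|_1\le(1+o(1))g_r,\qquad\|v(t)\|_1=(1+o(1))\,tg_r .\label{t2}
\end{gather}
For each $s\in(0,1]$, the functions $g_R^{-1}R^{d-\alpha}v(Ts,R\,\cdot)$ converge to $G_s$ in $L^1(\R^d)$.
\end{lemma}

\pf The difference $v_\infty-v(t)$ solves a linear equation with killing rate at least $F$ and initial value $v_\infty$. So it is at most $\T^F_tv_\infty$, and (\ref{t1}) follows from (\ref{vbound}).

By the last assertion of Lemma \ref{stat},
$$\|\dot v(t)\|_1=\int F(v_\infty-v(t))+b\int\bigl(v_\infty^p-v(t)^p\bigr).$$
The first term is at most $\|\T_1^FF\|_1\|\T_{t-1}v_\infty\|_\infty$. This is $o(g_r)$, because $\|\T^F_sF\|_1$ decreases in $s$ and (\ref{sausage}) holds. By (\ref{two}) and (\ref{t1}), the second term is at most
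$$b\int_{|y|>r}v_\infty^p+Cg_rr^{\alpha-d}\int_{|y|\le r}v_\infty^\beta\le(1+o(1))g_r+Cg_r^p .$$
This proves the first part of (\ref{t2}). Integrating it, with (\ref{sausage}) for bounded times, gives $\|v(t)\|_1\le(1+o(1))tg_r$.

On the other hand, $v(Ts)\ge v_\infty-\T_{Ts}v_\infty$. By Lemma \ref{stat} and dominated convergence, the rescaled functions in the statement have pointwise lower limit at least $G-\T_sG=G_s$. Their integrals have upper limit at most $s=\int G_s$. Hence they converge in $L^1$. The case $s=1$ completes the proof of (\ref{t2}).\qed

In particular, by (\ref{two}) and (\ref{t2}),
\begin{equation}\label{far}
\int_{|y|>R}v(t,y)^p\,dy\le Cg_R^p,\qquad t\le T .
\end{equation}
In the remaining lemmas we assume (\ref{regime}). We write
$$I=\beta\kappa\gamma^p,\qquad c_\ep=(1+\ep)^p-1-\ep .$$
Thus $\gamma<\gamma_c$ means $I<d$, and $c_\ep\kappa\gamma^p\sim\ep I$ as $\ep\to0$.

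\begin{lemma}\label{mom}
We have $\Lambda(\theta)=ug_R+o(L)$. For each fixed $\ep\in(-1,1)$,
$$\log EW_x^{1+\ep}\le(c_\ep\kappa\gamma^p+o(1))L .$$
\end{lemma}

\pf For the first claim we use only that $ug_R^p$ is bounded. By passing to subsequences, it is enough to treat two cases.

If $\theta^\beta L$ is bounded below, then $ug_R=ug_R^p(\theta^{-\beta}+\beta\kappa L)=O(L)$, and (\ref{t2}) applies.

If $\theta^\beta L\to0$, then $g_r\sim\theta$ uniformly for $2\le r\le R$. By Lemma \ref{stat}, (\ref{t1}), (\ref{far}) and $\int Fv\le C\theta^2$,
$$u\theta-\Lambda(\theta)=\rho\int_0^T\!\!\int(Fv+bv^p)\sim u\kappa\theta^pL\sim u\theta-ug_R .$$
These quantities are $O(L)$, so the first claim follows.

Next, $\log EW_x^{1+\ep}=(1+\ep)\Lambda(\theta)-\Lambda((1+\ep)\theta)$. By convexity of $y\mapsto y^{-1/\beta}$,
$$g_R((1+\ep)\theta)=(1+\ep)\bigl(g_R^{-\beta}+((1+\ep)^\beta-1)\beta\kappa L\bigr)^{-1/\beta}\ge(1+\ep)g_R-c_\ep\kappa Lg_R^p .$$
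The second claim follows from the first.\qed

The terms of $\Res$ that contain a factor $F_x$ will always be negligible. Indeed, if $k\ge F_x$, then (\ref{sausage}) gives $\iint F_x\pi\le CT(\theta\wedge1)$. So for fixed $\delta>0$ and $r\ge R^\delta$,
\begin{equation}\label{negl}
\rho\,g_Rr^{\alpha-d}\int_0^T\!\!\int F_x\pi\le Cug_R^2L^{1/\beta}r^{\alpha-d}\longrightarrow0 .
\end{equation}
We first compute the correlations of distant sites.

\begin{lemma}\label{corr}
Let $n\in\{0,1,2\}$ and $x_i/R\to a_i$ for $i\le n$, where the $a_i$ are distinct. For $0\le\phi\in\mathcal C$,
$$\log E\Bigl[e^{-\Xi_T(\phi)}\prod_iW_{x_i}\Bigr]\longrightarrow
b\int\Bigl[\Bigl(\G\phi+\sum_i\gamma k_{a_i}\Bigr)^p-\sum_i(\gamma k_{a_i})^p\Bigr].$$
\end{lemma}

\pf Put
\begin{align*}
F_*(t,y)&=u^{-1/p}R^{-d}\phi(1-t/T,y/R),\\
z_*(t,y)&=u^{-1/p}R^{\alpha-d}\G\phi(1-t/T,y/R).
\end{align*}
Then $\partial_tz_*=\Delta_\alpha z_*+F_*$ and $\Xi_T(\phi)=[F_*]-\rho\int z_*(T)$.

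Apply Lemma \ref{comp} with source $F_*+\sum F_{x_i}$, with $\sigma=0$, and with $z=z_*+\sum v_{x_i}$. The logarithm in the statement equals $\rho\iint\Res\,\pi$, where
$$\Res=\sum_iF_{x_i}(z-v_{x_i})+F_*z+b\Bigl(z^p-\sum_iv_{x_i}^p\Bigr).$$
The first sum contributes $o(1)$, by (\ref{two}) and (\ref{negl}). The second term contributes at most $Cug_R^2R^{\alpha-d}\to0$, by (\ref{t2}).

In the third term, substitute $(T(1-s),Ry)$ for $(t,y)$ and multiply each function by $u^{1/p}R^{d-\alpha}$. This absorbs the factor $\rho$ and the Jacobian. By Lemma \ref{time}, the rescaled $v_{x_i}$ converges to $\gamma k_{a_i}$ in $L^1$. By (\ref{vbound}), it is bounded away from $a_i$. Near $a_i$, the rescaled third term is at most
$$C|y-x_i/R|^{-\alpha}\bigl(1+\log^+(1/|y-x_i/R|)\bigr),$$
which is uniformly integrable. So this term converges in $L^1$ to the required integrand.

It remains to show that $\pi(T(1-s),Ry)\to1$ for $y\notin\{a_i\}$. Starting from $Ry$, the process $Y$ hits the support of some $F_{x_i}$ with probability tending to zero. By (\ref{vbound}), the expected integral of $F_*+pbz^\beta$ along $Y$ up to time $T$ is $O(g_R^\beta)$, which also tends to zero.\qed

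The next lemma measures how much the weight $W_0$ depletes the population around the origin.

\begin{lemma}\label{depl}
Let $\pi$ be as in Lemma \ref{comp}, with $k\ge pbv^\beta$. For each $\delta>0$, uniformly in $R^\delta\le|y|\le R$,
$$\frac1T\int_0^T\pi(t,y)\,dt\le\Bigl(\frac{g_R}{g_{|y|}}\Bigr)^p+o(1).$$
\end{lemma}

\pf Fix a small $\eta>0$. At a cost of $2\eta$ we may assume $\eta T\le t\le(1-\eta)T$. Write $|y|=R^c$. If $c\ge1-2\eta$, then $(g_R/g_{|y|})^p\ge1-C_\delta\eta$, and $\pi\le1$ suffices.

Otherwise, let $J=[T^{c+\eta},T^{1-\eta}]$. Choose a continuous $\chi$ with compact support in $\R^d\setminus\{0\}$ and $0\le\chi\le G^\beta$. By Lemma \ref{stat} and (\ref{t1}), for $s\in J$,
$$v(t+s,z)^\beta\ge(1-o(1))\,g_{s^{1/\alpha}}^\beta\,s^{-1}\chi(s^{-1/\alpha}z).$$
When $Y_0=0$, the process $x\mapsto e^{-x/\alpha}Y_{e^x}$ is stationary and ergodic. We have $s^{-1/\alpha}y\to0$ uniformly on $J$. The functions $c'\mapsto Lg_{R^{c'}}^\beta$ are bounded and Lipschitz on $[\delta,1]$, uniformly in $T$ and $\theta$. Approximating them by step functions and using the ergodic theorem, we get
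$$\int_Jg_{s^{1/\alpha}}^\beta\,\chi\bigl(s^{-1/\alpha}(y+Y_s)\bigr)\frac{ds}s-E_0\chi(Y_1)\int_Jg_{s^{1/\alpha}}^\beta\frac{ds}s\longrightarrow0$$
in $L^1$, uniformly in $y$.

The expectation of $\int_0^\infty G(Y_s)^\beta1_{\{1<|Y_s|<e\}}ds$ equals $\kappa/b$ by the definition of $G$. By scaling, it also equals $\alpha E_0G(Y_1)^\beta$. Hence $bE_0\chi(Y_1)\to\kappa/\alpha$ as $\chi\uparrow G^\beta$. By (\ref{g}),
$$\frac{p\kappa}\alpha\int_{T^c}^Tg_{s^{1/\alpha}}^\beta\frac{ds}s=p\log\frac{g_{|y|}}{g_R},$$
and restricting this integral to $J$ changes it by at most $C_\delta\eta$. Let $\chi\uparrow G^\beta$ and $\eta\to0$.\qed

We now separate the scales. Assume $I<d$, and fix $I'\in(I,d)$ and $\delta>0$ with $I'+d\delta<d$. For $R^\delta\le r\le R$, put $\tau=r^\alpha$ and
$$\tilde v(t)=v(t\wedge\tau),\qquad\sigma(t)=\dot v(\tau)1_{\{t>\tau\}},\qquad\zeta=v-\tilde v .$$
The function $\tilde v$ solves (\ref{pde}) with this $\sigma$. Let $\tilde v_x$ and $\sigma_x$ be the translates by $x$, and define
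$$D_{x,r}=\rho\int\zeta(T)-[\sigma_x].$$
This variable represents the part of $\log W_x$ that comes from scales above $r$.

\begin{lemma}\label{scales}
There are $\ep,\eta>0$ and $C$ such that, for large $T$ and $R^\delta\le r\le R$,
\begin{align}
E\bigl[W_xe^{\ep D_{x,r}}\bigr]&\le C(R/r)^{\ep I'-\eta},\label{bar}\\
E\bigl[W_xW_ye^{-D_{y,r}}\bigr]&\le C\qquad\text{if }|x-y|\ge r.\label{pair}
\end{align}
\end{lemma}

\pf For (\ref{bar}), take $x=0$ and $\ep\in(0,1)$. Apply Lemma \ref{comp} with source $F+\ep\sigma$, with no sink, and with $z=v+\ep\zeta$. Then $\bar z\ge v$, so Lemma \ref{depl} applies to $\pi$. The logarithm of the left side of (\ref{bar}) is $\rho\iint\Res\,\pi$, where
$$\Res=b\bigl\{(v+\ep\zeta)^p-v^p-\ep\bigl(v^p-(v-\zeta)^p\bigr)\bigr\}+\ep\sigma z\ge0 .$$
The expression in braces is convex in $\zeta\in[0,v]$. It vanishes at $\zeta=0$ and equals $c_\ep v^p$ at $\zeta=v$. Therefore
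$$\Res\le c_\ep b\,\zeta v^\beta+2\sigma v_\infty .$$
Since $\dot v(\tau)\le\T_{\tau/2}\dot v(\tau/2)$, Lemma \ref{time} gives
$$\rho\iint\sigma v_\infty\le u\|\dot v(\tau/2)\|_1\|\T_{\tau/2}v_\infty\|_\infty\le Cug_R^2r^{\alpha-d}\le C .$$

We split $\rho b\iint\zeta v^\beta\pi$ into three regions. On $|y|\le r$, use $\zeta\le Cg_Rr^{\alpha-d}$ and (\ref{two}). On $|y|>R$, use $\zeta\le v$ and (\ref{far}). Each of these regions contributes at most $Cug_R^p\le C$. By Lemmas \ref{stat} and \ref{depl}, the region $r<|y|\le R$ contributes at most
$$(1+o(1))\,u\kappa\int_r^Rg_s^p\Bigl(\Bigl(\frac{g_R}{g_s}\Bigr)^p+o(1)\Bigr)\frac{ds}s=(\kappa\gamma^p+o(1))\log\frac Rr .$$
Choosing $\ep$ with $c_\ep\kappa\gamma^p<\ep I'$ proves (\ref{bar}).

For (\ref{pair}), consider (\ref{pde}) with source $F_x+F_y$ and sink $\sigma_y$. It has the subsolution $\tilde v_y\ge0$ and the supersolution $1$, so it has a solution $\bar z$ with values in $[0,1]$. Take $z=v_x+\tilde v_y$. Then
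$$W_xW_ye^{-D_{y,r}}=\exp\Bigl\{\rho\int z(T)-[F_x+F_y-\sigma_y]\Bigr\},$$
and
$$\Res=F_x\tilde v_y+F_yv_x+b(z^p-v_x^p-\tilde v_y^p).$$
The first two terms contribute $o(1)$ to (\ref{compare}), by (\ref{two}) and (\ref{negl}). The third is at most $pb\,v_x^\beta\tilde v_y$.

Within distance $r/2$ of $x$, we have $\tilde v_y\le Cg_Rr^{\alpha-d}$, and we use (\ref{two}) to integrate $v_x^\beta$. Elsewhere $v_x^\beta\le Cg_R^\beta r^{-\alpha}$, while $\|\tilde v_y\|_1\le Cg_Rr^\alpha$ by (\ref{t2}). Thus $\int v_x^\beta\tilde v_y\le Cg_R^p$ at every time. The right side of (\ref{compare}) is therefore at most $Cug_R^p+o(1)$.\qed

\noindent{\bf Proof of Theorem \ref{main}.} In the first four steps we assume $\gamma<\gamma_c$.

{\it Step 1. Uniform integrability and absence of atoms.} For $A>0$, call a site $x$ good if $W_x\le R^{I'}$ and
$$D_{x,r}\le A+I'\log(R/r)\quad\text{for all }r=2^{-j}R\ge R^\delta,\ j\ge0 .$$
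Let $\mu_T^A$ be the restriction of $\mu_T$ to the good sites, and let $B$ be a fixed cube. By Lemma \ref{mom} with a small positive $\ep$, by (\ref{bar}), and by Markov's inequality,
\begin{equation}\label{bad}
E(\mu_T-\mu_T^A)(B)\le Ce^{-\ep A}+o(1).
\end{equation}

Consider two sites $x$ and $y$. If $|x-y|\le2R^\delta$, then $E[W_xW_y;\,y\text{ good}]\le R^{I'}$. Otherwise let $r$ be the largest number of the form $2^{-j}R$, $j\ge0$, with $r\le|x-y|$. Then (\ref{pair}) gives
$$E[W_xW_y;\,y\text{ good}]\le Ce^A(R/r)^{I'}.$$
Summing over pairs, and using $I'+d\delta<d$, we find
\begin{equation}\label{diag}
E\,(\mu_T^A\otimes\mu_T^A)\{(a,a')\in B^2:|a-a'|\le\eta\}\le C_A\eta^{d-I'}+o(1)
\end{equation}
for every $\eta>0$.

By (\ref{bad}) and (\ref{diag}), $\mu_T(B)$ is uniformly integrable as $T\to\infty$. The same estimates show that, for $\ep'>0$, the probability that some ball of radius $\eta/2$ contains mass greater than $\ep'$ inside $B$ is at most
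$$Ce^{-\ep A}/\ep'+C_A\eta^{d-I'}/\ep'^2+o(1).$$
Hence every limit in law of $\mu_T$ is almost surely free of atoms.

{\it Step 2. One-point and two-point identities.} For $\psi\in C_c^\infty((0,1)\times\R^d)$, the function $\phi=-(\partial_s+\Delta_\alpha)\psi$ lies in $\mathcal C$ and satisfies $\G\phi=\psi$. Put $\xi_T(\psi)=\Xi_T(\phi)$. We identify $\xi_T$ and $\xi$ with their values on a countable dense family of such $\psi$.

We use the following standard fact. If the Laplace transforms of probability laws on $\R^m$ converge on $[0,\infty)^m$ to that of a probability law, then the laws converge. (Tilt by an interior point and apply the continuity theorem for moment generating functions.) Every element of $\mathcal C$ is a difference of two nonnegative elements. So Lemma \ref{corr} and (\ref{tilt}) have three consequences, where $x/R\to a$ and $x'/R\to a'\ne a$.
\begin{itemize}
\item Under $P$, we have $\Xi_T\Rightarrow\xi\circ\G$.
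\item Under $W_xP$, the law of $\xi_T$ converges to $Q_{\gamma k_a}$.
\item Under the finite measure $W_xW_{x'}P$, the law of $\xi_T$ converges to $c(a,a')Q_{\gamma(k_a+k_{a'})}$, where
$$c(a,a')=\exp\Bigl\{b\gamma^p\int[(k_a+k_{a'})^p-k_a^p-k_{a'}^p]\Bigr\}.$$
\end{itemize}
These limits hold along all such sequences of sites, and therefore locally uniformly.

Let $(\xi,\M')$ be a subsequential limit of $(\xi_T,\mu_T)$. By uniform integrability, $\M'$ satisfies (\ref{palm}), although we do not yet know that it is a function of $\xi$. By Fatou's lemma,
\begin{multline}\label{twopt}
E\iint_{a\ne a'}H(a,a',\xi)\,\M'(da)\M'(da')\\
\le\iint c(a,a')\,E^{Q_{\gamma(k_a+k_{a'})}}H(a,a',\xi)\,da\,da' .
\end{multline}
This holds first for bounded continuous $H\ge0$ with compact support off the diagonal in $(a,a')$, and then for all measurable $H\ge0$. The measure $\M=E[\M'\mid\xi]$ is a function of $\xi$ and satisfies (\ref{palm}). So $\M_\gamma$ exists and equals $\M$.

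{\it Step 3. Identification of the limit.} Let $B$ be a closed cube inside an open cube $D$. Write $\xi_D$ for the restriction of $\xi$ to $(0,1)\times D$, and put $\M_D=E[\M\mid\xi_D]$. For $a\in B$ we have $k_a1_{D^c}\in L^p$. Thus $Q_{\gamma k_a}$ is a product of laws on $D$ and $D^c$, and the second factor has density $\E(\gamma k_a1_{D^c})$. We choose this density jointly measurable in $(a,\xi)$. By independence, the right side of
\begin{equation}\label{factor}
\M(da)=\E(\gamma k_a1_{D^c})\,\M_D(da),\qquad a\in B,
\end{equation}
satisfies (\ref{palm}) on $B$. Uniqueness proves (\ref{factor}).

Take a second pair $B'\subset D'$ with $D'\cap D=\emptyset$, and a nonnegative $w\in C_c^\infty$. Insert (\ref{factor}) twice in $E[e^{-\xi(w)}\M(da)\M(da')]$, for $a\in B$ and $a'\in B'$. The noises on $D$, on $D'$ and on the remaining region are independent, so we may integrate over them in turn. We use (\ref{palm}) and (\ref{tilt}) on $D$ and $D'$, and the Laplace functional of $\xi$ on the remaining region. Each region contributes the factor
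$$\exp\Bigl\{b\int[(w+\gamma k_a+\gamma k_{a'})^p-(\gamma k_a)^p-(\gamma k_{a'})^p]\Bigr\},$$
with the integral taken over that region. The product of the three factors is
$$c(a,a')\,E^{Q_{\gamma(k_a+k_{a'})}}e^{-\xi(w)}.$$
The functions $e^{-\xi(w)}$ determine finite measures, and countably many sets $B\times B'$ cover the complement of the diagonal. Hence (\ref{twopt}) holds with {\it equality} when $\M'$ is replaced by $\M$.

Since $\M'$ has no atoms, $\M'\otimes\M'$ does not charge the diagonal. For nonnegative $f\in C_c(\R^d)$ we conclude that
$$E[\M'(f)^2\mid\xi]\le\M(f)^2=\bigl(E[\M'(f)\mid\xi]\bigr)^2 .$$
So $\M'=\M$ almost surely, and $(\xi_T,\mu_T)\Rightarrow(\xi,\M_\gamma)$. The limit of each $\Xi_T(\phi)$, jointly with $\xi_T$, is a function of $\xi$. This gives the joint convergence in the theorem.

{\it Step 4. Full support.} Divide a cube $B$ into $n^d$ equal cubes $B_i$. Since $E\M=\lambda$, their boundaries have no mass. Since $\M$ has no atoms and $P(\M(B)>0)>0$,
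$$S_n=\sum_iP(\M(B_i)>0)\longrightarrow\infty .$$
By (\ref{factor}), the event $\{\M(B_i)>0\}$ depends only on the noise over the open concentric cube of twice the side. These events fall into $2^d$ families, each consisting of independent events. Therefore $P(\M(B)=0)\le\exp\{-2^{-d}S_n\}\to0$. This proves (a) for finite $\theta$.

{\it Step 5. Part (b), and infinite $\theta$.} If $I>d$, choose a small $\ep>0$ with $c_{-\ep}\kappa\gamma^p<-\ep d$. By subadditivity and Lemma \ref{mom},
$$E\mu_T(B)^{1-\ep}\le CR^{\ep d}EW_0^{1-\ep}\longrightarrow0 .$$

Finally, for fixed $T$, the quantities $W_x$, $g_R$ and $\Lambda$ converge to their values at $\theta=\infty$ as $\theta\to\infty$. An infinite $\theta_T$ can thus be replaced by a finite value so large that (\ref{regime}) is preserved and $\mu_T$ changes by $o(1)$ in probability. This extends the theorem, and also Lemma \ref{mom}, to $\theta=\infty$.\qed

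\noindent{\bf Proof of Theorem \ref{cover}.} (a) Take $\theta=\infty$, so that $g_R=(\beta\kappa L)^{-1/\beta}$. Then (\ref{regime}) holds with
$$\gamma^p=\vartheta(\beta\kappa)^{-q}=\gamma_c^p\,\vartheta/\vartheta_c,$$
and $ug_R\sim d(\vartheta/\vartheta_c)L$. The two assertions follow from Lemma \ref{mom} and Theorem \ref{main}.

(b) Let $T=cT_\rho$ with $c>0$ fixed. Then $u/L^q\to c\vartheta_c$, and the cube to be covered has side $c^{-1/\alpha}R$. If $c>1$, the expected number of its unvisited sites is $R^{d(1-c)+o(1)}\to0$. If $c<1$, it contains an unvisited site with probability tending to one, by (a) and the full support of $\M_\gamma$.\qed

\noindent{\bf Proof of Theorem \ref{thin}.} For $a$ as in the theorem, put
$$l_a=(u^{1/q}-aL)^q,\qquad\theta_a=\Bigl(\frac a{\beta\kappa}\Bigr)^{1/\beta}l_a^{-1/p},\qquad I_a=d\Bigl(\frac a{a_c}\Bigr)^q .$$
With $\theta=\theta_a$ we have $g_R^{-\beta}=\beta\kappa u^{1/q}/a$. Hence $ug_R^p=(a/\beta\kappa)^q$, $I=I_a$, and $ug_R-\theta_al_a=I_aL$. By Lemma \ref{mom},
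\begin{equation}\label{level}
\log W_x=I_aL+\theta_a(l_a-\ell_T(x))+o(L),
\end{equation}
where the error is deterministic. Markov's inequality gives $En_T(a)\le R^{d-I_a+o(1)}$. This proves the case $a>a_c$ and the upper bound for $a<a_c$.

For the lower bound, take an admissible $a'\in(a,a_c)$ and use $\theta=\theta_{a'}$. Lemma \ref{mom}, with small $\ep$ of both signs, gives
$$E\bigl[W_x;\ |\log W_x-I_{a'}L|>\eta L\bigr]\longrightarrow0\quad\text{for each }\eta>0 .$$
By Theorem \ref{main}, $\mu_T([0,1)^d)$ has an almost surely positive limit in law. So, with probability tending to one, at least $R^{d-I_{a'}-2\eta}$ sites of $[0,R)^d$ satisfy $|\log W_x-I_{a'}L|\le\eta L$.

By (\ref{level}), these sites have $\theta_{a'}(\ell_T(x)-l_{a'})\le2\eta L$. By convexity,
$$\theta_{a'}(l_a-l_{a'})\ge q\Bigl(\frac{a'}{\beta\kappa}\Bigr)^{1/\beta}(a'-a)L .$$
For small $\eta$, all these sites are therefore counted in $n_T(a)$. Let $\eta\to0$ and $a'\downarrow a$.

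To prove (\ref{min}), pass to a subsequence along which $u^{1/q}/L\to\varkappa\in[0,\infty]$. If $\varkappa>a_c$, let $a$ approach $a_c$ from both sides. If $0<\varkappa\le a_c$, let $a\uparrow\varkappa$. If $\varkappa=0$, use $E\ell_T(0)=u$.\qed

\section{Comments and open questions}

\subsection{The logarithm and the flat limit}

The differential equation in (\ref{g}) is the one satisfied by the Laplace exponent of a $(1+\beta)$-stable continuous-state branching process, with $\log r$ as time. This suggests the following reading of the results. As one zooms in on a site, the average occupation time evolves like such a process, started from $\rho T$ and run for time $\log R$.

For $\rho=1$ its typical displacement has order $(T\log T)^{1/p}$, which is the norming of Bojdecki et al (2007b). Two sites at bounded distance share all but boundedly many scales, so the limit is flat. Sites at distance of order $R$ share only boundedly many scales, and their joint behavior produces the chaos. Unvisited sites are those where the process becomes extinct. The proofs use this picture only through the Laplace transform estimates of Section 3.

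\subsection{What is not proved}

We have not treated $\gamma=\gamma_c$, the second-order term of the cover time, or its limit law. By analogy with planar random walk, we expect a correction of relative order $\log\log R/\log R$. The cover time of a torus by a single tree conditioned on its size is a closely related problem, which our theorems do not settle.

All our results concern small occupation times. For $\beta<1$, positive exponential moments of $\ell_T(x)$ are infinite, so $\mu_T$ has no counterpart with $\theta<0$. We expect the largest occupation times to be produced by single large births.

\vglue1cm
\noindent{\large\bf References}
\parindent0pt\parskip6pt

Abe, Y. (2015) Maximum and minimum of local times for two-dimensional random walk, {\it Electron. Commun. Probab.} 20, no. 22.

Abe, Y. and Biskup, M. (2022) Exceptional points of two-dimensional random walks at multiples of the cover time, {\it Probab. Theory Related Fields} 183, 1--55.

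Aurillard, A. (2026) Recurrence and capacity of stable branching random walks, arXiv:2608.30668.

Bacry, E. and Muzy, J.-F. (2003) Log-infinitely divisible multifractal processes, {\it Comm. Math. Phys.} 236, 449--475.

Berestycki, N. (2017) An elementary approach to Gaussian multiplicative chaos, {\it Electron. Commun. Probab.} 22, no. 27.

Berestycki, N., Hutchcroft, T. and Jego, A. (2023) Thick points of 4D critical branching Brownian motion, arXiv preprint.

Birkner, M. and Z\"ahle, I. (2007) A functional CLT for the occupation time of a state-dependent branching random walk, {\it Ann. Probab.} 35, 2063--2090.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2006) Limit theorems for occupation time fluctuations of branching systems II: critical and large dimensions, {\it Stoch. Proc. Appl.} 116, 19--35.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2007a) A long range dependence stable process and an infinite variance branching system, {\it Ann. Probab.} 35, 500--527.

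Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2007b) Occupation time fluctuations of an infinite variance branching system in large dimensions, {\it Bernoulli} 13, 20--39; arXiv:math/0511745.

Chen, X. and Lin, S. (2025) Yaglom theorem for critical branching random walk on $\Z^d$, arXiv:2512.24047.

Dawson, D.A., Iscoe, I. and Perkins, E.A. (1989) Super-Brownian motion: path properties and hitting probabilities, {\it Probab. Theory Related Fields} 83, 135--205.

Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O. (2004) Cover times for Brownian motion and random walks in two dimensions, {\it Ann. of Math.} 160, 433--464.

Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O. (2006) Late points for random walks in two dimensions, {\it Ann. Probab.} 34, 219--263.

Iscoe, I. (1986) A weighted occupation time for a class of measure-valued branching processes, {\it Probab. Theory Related Fields} 71, 85--116.

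Kahane, J.-P. (1985) Sur le chaos multiplicatif, {\it Ann. Sci. Math. Qu\'ebec} 9, 105--150.

Mi\l o\'s, P. (2008) Occupation time fluctuation limits of infinite variance equilibrium branching systems, arXiv:0802.0187.

Rhodes, R., Sohier, J. and Vargas, V. (2014) L\'evy multiplicative chaos and star scale invariant random measures, {\it Ann. Probab.} 42, 689--724.

Schertzer, D. and Lovejoy, S. (1987) Physical modeling and analysis of rain and clouds by anisotropic scaling multiplicative processes, {\it J. Geophys. Res.} 92, 9693--9714.

Shamov, A. (2016) On Gaussian multiplicative chaos, {\it J. Funct. Anal.} 270, 3224--3261.

V\'eron, L. (1981) Comportement asymptotique des solutions d'\'equations elliptiques semi-lin\'eaires dans $\R^N$, {\it Ann. Mat. Pura Appl.} 127, 25--50.

Zhu, Q. (2018) Branching interlacements and tree-indexed random walks in tori, arXiv preprint.

Zhu, Q. (2021) On the critical branching random walk III: the critical dimension, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 57, 73--93.

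\end{document}
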